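\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage[noend,noline,linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{claim}{Claim}

\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Tht}{\widetilde{\Theta}}
\newcommand{\SH}{\mathit{SH}}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\Left}{\mathit{Left}}
\newcommand{\Right}{\mathit{Right}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\prev}{\mathsf{prev}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
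\newcommand{\XX}{\mathcal{X}}
\newcommand{\HH}{\mathcal{H}}

\title{Quantum Pattern Matching\\ in the Order-Preserving and Parameterized Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In order-preserving and parameterized matching one searches a text for the shape of a pattern rather than for its letters.
We determine the quantum query complexity of both problems up to polylogarithmic factors.
For a text of length $n$ and a pattern of length $m$, it is $\Tht(\sqrt n+(nm)^{1/3})$ in the order-preserving model and $\Tht(n^{1/2}m^{1/6})$ in the parameterized model.
The latter drops to $\Tht(\sqrt n)$ if the distances between consecutive equal letters are supplied with the input; this was previously known only for aperiodic patterns.
The obstacle in the periodic case is that overlapping occurrences can form an arbitrary set.
We overcome it with a hierarchy of ordinary strings, whose letters are shapes and whose occurrences do form arithmetic progressions.
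\end{abstract}

\section{Introduction}
A quantum algorithm can locate a pattern in a text of length $n$ with about $\sqrt n$ accesses to the input~\cite{RV}.
We ask how much of this speed-up survives in non-standard stringology, where a fragment of the text only has to resemble the pattern.
In the \emph{order-preserving} model (\emph{op-model})~\cite{Kim,Kubica}, which is used for time series, the two must have their elements in the same relative order.
In the \emph{parameterized} model~\cite{Baker}, which is used for duplicated code, they must be equal up to a renaming of letters.

A simple scenario shows that the answer cannot always be $\sqrt n$.
Suppose that we have a log of $n$ requests and want to know whether some $m$ consecutive requests all come from different users.
This is parameterized matching with the pattern $1\,2\cdots m$.
For $m=n$ it is the element distinctness problem, which requires $\Theta(n^{2/3})$ quantum queries~\cite{AS,AmbED}.
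So the best one can hope for is that searching adds little to the cost of comparing two shapes.
We show that this is the case, and we find the precise dependence on $n$ and $m$.

\paragraph{Matching models.}
We write $\lb a..b\rb$ for $\{a,\ldots,b\}$.
All our models are described by a \emph{comparator}, that is, a known function $\chi(x,y,d)$ of two letters and a distance $d\ge0$.
For a string $S$ and positions $a\le b$ we put $S\pr{a,b}=\chi(S[a],S[b],b-a)$.
Strings $X,Y$ of the same length are \emph{equivalent}, written $X\approx Y$, if $X\pr{a,b}=Y\pr{a,b}$ for all $a\le b$.
The equivalence class of a string is its \emph{shape}.
\begin{itemize}
\item In the \emph{op-model}, $\chi(x,y,d)$ is the sign of $y-x$.
\item In the \emph{parameterized model}, $\chi(x,y,d)$ tells whether $x=y$. If some letters are static (cannot be renamed), it also returns $x$ whenever $x$ is static.
\item In the \emph{linked model}, every letter $y$ carries a label and a non-negative integer $\link(y)$. Here $\chi(x,y,0)$ is the label of $y$, and for $d>0$ the value $\chi(x,y,d)$ tells whether $\link(y)=d$.
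\end{itemize}
Let $\prev_S[i]$ be the distance from $i$ to the previous occurrence of $S[i]$ in $S$, or $0$ if there is none.
If these numbers serve as links, and the labels identify the static letters, then linked matching is exactly parameterized matching~\cite{Baker}.
If the links are the parent distances of~\cite{Park}, it is Cartesian tree matching.

\begin{example}
The string $3\,7\,3\,5$ is equivalent to $1\,9\,1\,4$ in the op-model.
It is equivalent to $8\,2\,8\,5$ in the parameterized model, but not in the op-model.
All three strings have $\prev=0\,0\,2\,0$.
\end{example}

Throughout, $P$ is a pattern of length $m$ and $T$ is a text of length $n$, where $3\le m\le n$.
Letters are integers bounded by a polynomial in $n$.
A shift $c\in\lb0..n-m\rb$ is an \emph{occurrence} if $P\approx T[c+1..c+m]$.
The task is to return an occurrence, or to report that there is none, with error probability at most $1/3$.
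Both strings are accessed through the usual oracles $\ket{i,x}\mapsto\ket{i,x\oplus S[i]}$, and we count the queries to them.
The notation $\Ot$, $\Tht$ hides factors polylogarithmic in $n$.

\paragraph{Periodic patterns.}
For ordinary strings, the periodicity lemma~\cite{FW} implies that the occurrences within a range of $m/2$ shifts form an arithmetic progression.
The algorithm of Ramesh and Vinay~\cite{RV} relies on this when the pattern is periodic.
Periodicity lemmas are also known for the parameterized model~\cite{AG,Hamai} and for the op-model~\cite{GKRRSW,Matsuoka}, but they cannot have the same consequence.

\begin{example}\label{ex:arb}
Let $P=1\,2\cdots m$, start with $T=1\,2\cdots(2m-2)$, and choose any set $E\subseteq\lb0..m-2\rb$.
For each $c\in E$, replace $T[c+m]$ by $T[c+1]$.
The parameterized occurrences of $P$ are now exactly the shifts outside $E$.
\end{example}

\paragraph{Previous algorithmic study.}
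Classically, op-matching takes linear time over integer alphabets~\cite{Kubica}, and parameterized matching takes $O(n\log m)$ time~\cite{AFM}; see~\cite{SY} for a recent small-space algorithm.
In the quantum setting, Ramesh and Vinay~\cite{RV} solved exact matching with $\Ot(\sqrt n)$ queries using Vishkin's deterministic sampling~\cite{Vishkin}.
Later work covers, among others, longest common substrings and minimal rotations~\cite{AJ} and two-dimensional matching~\cite{GS}.

The closest work is by Shah and Sthapit~\cite{SS}, who extended deterministic sampling to the parameterized model.
They achieve $\Ot(\sqrt n)$ queries under two assumptions.
The arrays $\prev_P$ and $\prev_T$ must be given, and the pattern must be \emph{aperiodic}, that is, $P[1..m-p]\not\approx P[p+1..m]$ for all $1\le p\le m/2$.
For periodic patterns, the available bound is $O(\sqrt{nm})$, from two nested Grover searches.
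Without the arrays, a Grover search combined with~\cite{AmbED} gives $O(\sqrt n\,m^{2/3})$.
Neither bound is sublinear for $n=2m$.
We are not aware of any earlier quantum algorithm designed for the op-model.

\paragraph{Our results.}
We prove that the quantum query complexity of pattern matching is:
\begin{itemize}
\item $\Tht(\sqrt n+(nm)^{1/3})$ in the op-model;
\item $\Tht(n^{1/2}m^{1/6})$ in the parameterized model, and the upper bound holds for \emph{every} comparator;
\item $\Tht(\sqrt n)$ in the parameterized model with the $\prev$ arrays given, and the upper bound holds for all linked matching, including Cartesian tree matching with the parent distances given.
\end{itemize}
The algorithms work for all patterns.
The lower bounds hold for all $3\le m\le n$, already for deciding whether an occurrence exists.
In particular, the parameterized model is polynomially harder than the op-model when $m=n^{\varepsilon}$ with $0<\varepsilon<1$.
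We bound queries only and make no claim about the number of other gates.

Our starting point is an idea that Gourdel, Kociumaka, Radoszewski, Rytter, Shur, and Wale\'n~\cite{GKRRSW} used to compute sliding op-periods.
They list the shapes of all length-$k$ factors of a string and treat this list as an ordinary string $\SH_k$.
The standard periodicity lemma applies to it, and equalities in $\SH_k$ are inherited by $\SH_{k'}$ for $k'<k$.
We use such strings for matching, with $k=m-s+1$ and geometrically decreasing $s$.
At scale $s$, the surviving shifts in a range of length $s/2$ form an arithmetic progression, and only $O(s)$ positions of the pattern still need to be checked.

\paragraph{Structure of the paper.}
Section~\ref{sec:comb} contains the combinatorial part, and Section~\ref{sec:tools} collects the quantum tools.
The pattern is preprocessed in Section~\ref{sec:samples}, and the matching algorithm is given in Section~\ref{sec:match}.
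The lower bounds are proved in Section~\ref{sec:lower}.

\section{Periods of Shape Strings}\label{sec:comb}
The results of this section hold for an arbitrary comparator.

\subsection{Preliminary Notation}
Positions are numbered from $1$, and $X[i..j]$ is empty if $i>j$.
The word \emph{period} has its ordinary meaning: $p\ge1$ is a period of $X$ if $X[i]=X[i+p]$ for $1\le i\le|X|-p$.
The shortest one is $\per(X)$.
We say that $X$ \emph{occurs exactly} in $Y$ at shift $c$ if $X=Y[c+1..c+|X|]$.
We need two standard consequences of the periodicity lemma~\cite{FW}.

\begin{fact}\label{f:fw}
Let $X$ be a string of length $s$.
\begin{enumerate}[label={\rm(\alph*)},noitemsep]
\item Every period of $X$ that is at most $s/2$ is a multiple of $\per(X)$.
\item If $X$ occurs exactly in $Y$ at shifts $c$ and $c'$, where $c<c'\le c+s/2$, then $c'-c$ is a period of $X$, and the exact occurrences in $\lb c..c'\rb$ are $c,\,c+\per(X),\,\ldots,\,c'$.
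\end{enumerate}
\end{fact}

\subsection{Scales and Frames}
As in~\cite{GKRRSW}, let $\SH_k(S)$ be the string of length $|S|-k+1$ whose $i$th letter is the shape of $S[i..i+k-1]$.
For a \emph{scale} $s\in\lb1..m\rb$ we define
$$P_s=\SH_{m-s+1}(P),\qquad T_s=\SH_{m-s+1}(T).$$
Thus $|P_s|=s$ and $|T_s|=n-m+s$.
Let $\Occ_s\subseteq\lb0..n-m\rb$ be the set of shifts at which $P_s$ occurs exactly in $T_s$.
For $s>m$ we put $\Occ_s=\lb0..n-m\rb$.
The set we are interested in is $\Occ_1$.

A pair $(a,b)$ with $1\le a\le b\le m$ is a \emph{mismatch at $c$} if $P\pr{a,b}\ne T\pr{c+a,c+b}$.
Its \emph{span} is $b-a$.

\begin{example}
In the op-model, let $P=4\ 1\ 5\ 2\ 6\ 3$ and $T=14\ 5\ 18\ 9\ 22\ 13\ 26\ 19\ 30\ 21$.
Then $P_2=AB$ and $T_2=ABABAB$, where $A$ and $B$ are the shapes of $3\,1\,4\,2\,5$ and $1\,4\,2\,5\,3$.
Hence $\Occ_2=\{0,2,4\}$, whereas $\Occ_1=\{0,4\}$.
The only mismatch at shift $2$ is $(1,6)$.
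\end{example}

\begin{observation}\label{o:window}
For $1\le i\le j\le s\le m$, we have $P_s[i..j]=T_s[c+i..c+j]$ if and only if there is no mismatch $(a,b)$ at $c$ of span at most $m-s$ with $a,b\in\lb i..j+m-s\rb$.
\end{observation}
\begin{proof}
The equality says that none of the windows $\lb x..x+m-s\rb$, $x\in\lb i..j\rb$, contains a mismatch.
A pair inside such a window satisfies the stated constraints.
Conversely, a pair that satisfies them lies in the window with $x=\min(a,j)$.
\end{proof}

The \emph{frame} $F_s=\lb1..m\rb\setminus\lb s+1..m-s\rb$ consists of the first $s$ and the last $s$ positions of the pattern.
It has $\min(m,2s)$ elements.

\begin{lemma}\label{l:frame}
We have $\Occ_1\subseteq\Occ_2\subseteq\cdots$.
Moreover, if $c\in\Occ_s$, then both ends of every mismatch at $c$ belong to $F_s$.
\end{lemma}
\begin{proof}
By Observation~\ref{o:window}, $c\in\Occ_s$ if and only if all mismatches at $c$ have span greater than $m-s$; for $s>m$ both conditions are void.
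This gives the inclusions.
Finally, $b-a>m-s$ implies $a<s$ and $b>m-s$.
\end{proof}

The next lemma selects the elements of $\Occ_s$ from a set of mutually compatible shifts.
It is a form of the argument that Ramesh and Vinay~\cite{RV} apply to ordinary periodic patterns.

\begin{lemma}\label{l:mono}
Let $s\le m$, and let $C$ be a non-empty set of shifts such that each positive difference of two of them is a period of $P_s$ and is at most $s/2$.
Let $e=\max C$, and for $c\in C$ consider the conditions
$$\Left(c):\ P_s[1..e-c]=T_s[c+1..e],\qquad \Right(c):\ P_s[e-c+1..s]=T_s[e+1..c+s].$$
Then $c\in\Occ_s$ if and only if both hold.
For $c<c'$ in $C$, $\Left(c)$ implies $\Left(c')$, and $\Right(c')$ implies $\Right(c)$.
\end{lemma}
\begin{proof}
The first statement is immediate.
Let $p=c'-c$, which is a period of $P_s$.
If $\Left(c)$ holds, then $T_s[c'+1..e]=P_s[p+1..e-c]=P_s[1..e-c']$.
If $\Right(c')$ holds, then $T_s[e+1..c+s]=P_s[e-c'+1..s-p]=P_s[e-c+1..s]$.
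\end{proof}

\subsection{Faithful Samples}
A letter of $P_s$ depends on $m-s+1$ letters of $P$, so it is expensive to read.
In the spirit of deterministic sampling~\cite{Vishkin}, we replace it by a few comparisons.

A \emph{sample} for scale $s$ is a set $D$ of pairs $(a,b)$ with $1\le a\le b\le m-s+1$.
The \emph{projection} $P_s^D$ is the string of length $s$ with letters
$$P_s^D[i]=\big(P\pr{i-1+a,\ i-1+b}\big)_{(a,b)\in D},$$
and $T_s^D$ is defined in the same way.
The projections are obtained from $P_s$ and $T_s$ by applying one and the same map to each letter.
Hence $P_s^D$ occurs exactly in $T_s^D$ at every shift in $\Occ_s$.
We call $D$ \emph{faithful} if every period of $P_s^D$ that is at most $s/2$ is a period of $P_s$.

For $p\le s/2$, a \emph{witness against $p$} is a pair $(a,b)$ with $1\le a\le b\le m-p$, $b-a\le m-s$, and $P\pr{a,b}\ne P\pr{a+p,b+p}$.

\begin{lemma}\label{l:double}
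Let $D$ be a sample for scale $s$, and let $p=\per(P_s^D)$.
\begin{enumerate}[label={\rm(\alph*)},noitemsep]
\item If $p>s/2$, or if there is no witness against $p$, then $D$ is faithful.
\item Let $p\le s/2$, let $(a,b)$ be a witness against $p$, and let $i=\min(a,s-p)$.
Then $D'=D\cup\{(a-i+1,b-i+1)\}$ is a sample, and $\per(P_s^{D'})$ is greater than $s/2$ or at least $2p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The case $p>s/2$ is trivial.
Otherwise, as in Observation~\ref{o:window}, the absence of a witness means that $P_s[1..s-p]=P_s[p+1..s]$.
So $p$ and its multiples are periods of $P_s$, and Fact~\ref{f:fw}(a) applied to $P_s^D$ completes the argument.

(b) We have $i\le a\le b\le i+m-s$, so $D'$ is a sample, and $P_s^{D'}[i]\ne P_s^{D'}[i+p]$.
Therefore $p'=\per(P_s^{D'})$ differs from $p$.
As $D\subseteq D'$, the number $p'$ is a period of $P_s^D$.
If $p'\le s/2$, then it is a multiple of $p$ by Fact~\ref{f:fw}(a).
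\end{proof}

\section{Algorithmic Toolbox for the Query Model}\label{sec:tools}
We begin with a standard convention on errors.
Suppose that the correct output of a subroutine is a function of its arguments and of the input.
A majority vote reduces its error probability to $\eta^2$, where $\eta=n^{-\gamma}$ and $\gamma$ is any constant, at the cost of a factor $O(\log n)$.
We then run the subroutine, copy the output, and run it backwards.
The resulting unitary is within $O(\eta)$ of an errorless reversible evaluation on every superposition of valid arguments~\cite{BBBV}.
Such errors add up, and we make polynomially many calls.
For a large enough $\gamma$ we may thus treat these subroutines as exact.

We use Grover's search~\cite{Grover}, amplitude amplification and estimation~\cite{BHMT}, and two further results.

\begin{fact}[\cite{AmbED,CE}]\label{f:pair}
Given an oracle for $x_1,\ldots,x_u$ and a known relation $\mathcal R$, one can find indices $a,b$ with $(a,x_a,b,x_b)\in\mathcal R$, or report that none exist, with $O(u^{2/3})$ queries.
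\end{fact}

\begin{fact}[\cite{RV}]\label{f:rv}
The leftmost (and, symmetrically, the rightmost) exact occurrence of $X$ in $Y$ can be found with $\Ot(\sqrt{|X|}+\sqrt{|Y|})$ queries.
\end{fact}

Fact~\ref{f:rv} also lets us compute $\per(X)$, or report that it exceeds $s/2$, with $\Ot(\sqrt s)$ queries, where $s=|X|$.
Namely, we find the smallest positive shift $p$ at which $X[1..\lceil s/2\rceil]$ occurs exactly in $X$, and check by Grover's search whether $p$ is a period.
If $\per(X)\le s/2$, then $p\le\per(X)$, and the periodicity lemma applied to $X[1..p+\lceil s/2\rceil]$ shows that $p=\per(X)$.

\subsection{Mismatch Tests}
Fix a set $F\subseteq\lb1..m\rb$ of size $u$.
An \emph{$F$-test} with arguments $(c,i,j,d)$ tells whether there is a mismatch $(a,b)$ at $c$ of span at most $d$ with $a,b\in F\cap\lb i..j\rb$.

\begin{lemma}\label{l:test}
An $F$-test can be performed with $O(u^{2/3})$ queries for any comparator, and with $O(\sqrt u)$ queries in the linked model.
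Within the same bounds we can return a mismatch if the answer is positive.
\end{lemma}
\begin{proof}
The first bound is Fact~\ref{f:pair} for $x_a=(P[a],T[c+a])$, $a\in F$.
In the linked model, the span of a mismatch $(a,b)$ is $0$, $\link(P[b])$, or $\link(T[c+b])$.
So each $b$ is checked with $O(1)$ queries, and we run Grover's search over $b\in F$.
\end{proof}

In the op-model, the tests can share the work spent on the pattern.
We prepare one quantum sample of the pattern and reuse it in all tests.
This way of sharing a set-up cost comes from the nested quantum walks of Jeffery, Kothari, and Magniez~\cite{JKM}, which build on~\cite{MNRS}.

\begin{lemma}\label{l:optest}
Consider the op-model and let $2\le r\le u$.
With $r$ queries one can prepare a state $\psi$ with the help of which any $F$-test can be performed with $\Ot(u/\sqrt r)$ queries.
The test restores $\psi$, up to the error $O(\eta)$.
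\end{lemma}
\begin{proof}
Let $\varphi=u^{-1/2}\sum_{a\in F}\ket{a,P[a]}$ and $\psi=\varphi^{\otimes r}$.
There is a one-query unitary $G$ with $G\ket0=\varphi$.
We implement two reflections, each with $\Ot(\sqrt r)$ queries.

The first one is the reflection about $\psi$.
Let $\Pi_\ell$ project the $\ell$th of the $r$ registers onto $\varphi$.
Given $\ell$, we can add the eigenvalue of $\Pi_\ell$ to an auxiliary bit with two queries: apply $G^{-1}$ to register $\ell$, compare it with zero, and apply $G$.
The projectors commute.
On their joint eigenspace with eigenvalues $\pi\in\{0,1\}^r$, this operation leaves the $r$ registers unchanged and acts as an oracle for the bit string $\pi$.
Grover's search therefore lets us change the sign exactly when $\pi\ne1^r$.
The eigenspace for $\pi=1^r$ is spanned by $\psi$, so this is the required reflection.

The second reflection depends on the arguments $(c,i,j,d)$.
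For a basis state $\ket{a_1,P[a_1]}\cdots\ket{a_r,P[a_r]}$, let $R=\{a_1,\ldots,a_r\}\cap\lb i..j\rb$.
Call the state \emph{bad} if $R$ contains a mismatch at $c$ of span at most $d$.
To recognize bad states, we adapt the op-encoding of~\cite{Kubica}.
For $b\in R$, let $R_b=R\cap\lb b-d..b-1\rb$.
Let $\alpha_b$ be a position in $R_b$ with the largest value of $P$ not above $P[b]$, and let $\beta_b$ be one with the smallest value not below $P[b]$, if they exist.
These positions are determined without queries.

\begin{claim}
The state is bad if and only if $(\alpha_b,b)$ or $(\beta_b,b)$ is a mismatch at $c$ for some $b\in R$.
\end{claim}
\begin{proof}
One direction is clear.
For the other, choose a mismatch $(a,b)$ in $R$ of span at most $d$ with the smallest $b$.
Then $a\in R_b$, and $R_b$ contains no mismatch.
Assume that $P[a]\le P[b]$; the opposite case is symmetric and uses $\beta_b$.
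Then $\alpha_b$ exists and $P[a]\le P[\alpha_b]\le P[b]$.
If $(\alpha_b,b)$ were not a mismatch, both inequalities would carry over to $T[c+a]\le T[c+\alpha_b]\le T[c+b]$, with equalities in the same places.
Then $(a,b)$ would not be a mismatch.
\end{proof}

Thus Grover's search over at most $2r$ pairs lets us change the sign of the bad states.

Let $\sin^2\theta$, with $0\le\theta\le\pi/2$, be the probability that measuring $\psi$ gives a bad state.
If the answer to the test is negative, then $\theta=0$.
Otherwise, fix a mismatch $(a,b)$ that qualifies.
With probability at least $(1-(1-1/u)^{\lfloor r/2\rfloor})^2=\Omega(r^2/u^2)$, position $a$ is among the first $\lfloor r/2\rfloor$ samples and $b$ is among the others.
So $\theta=\Omega(r/u)$.

The state $\psi$ is a combination of eigenvectors of the product of the two reflections, with eigenvalues $e^{\pm2\mathrm i\theta}$~\cite{BHMT}.
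Phase estimation distinguishes the two cases with $O(u/r)$ applications of this product.
It preserves eigenvectors, so we can repeat it $O(\log n)$ times on the same registers and obtain a majority answer with error probability at most $\eta^2$.
Copying the answer and reversing the computation restores $\psi$ up to $O(\eta)$.
The total cost is $\Ot((u/r)\sqrt r)$.
\end{proof}

\subsection{Searching a Labelled Tree}
We will nest $\Theta(\log n)$ searches, so we cannot afford to lose a constant factor in each of them.
The following lemma combines the recursive amplitude amplification of Aaronson and Ambainis~\cite{AA} with random isolation in the style of~\cite{VV}.
We include a proof because our subroutines use the shared states of Lemma~\ref{l:optest}.

\begin{lemma}\label{l:tree}
Consider a complete $9$-ary tree of height $H$, where $1\le H=O(\log n)$, whose nodes have labels that depend on the input.
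The label of the root is known, and the label of a leaf tells whether it is marked.
Suppose that the label of a node of height $t<H$ can be computed from this node and the label of its parent with $\kappa_t$ queries, possibly using auxiliary states that are restored afterwards.
Then one can find a marked leaf, or report that there is none, with $\Ot\big(\sum_{t<H}3^{H-t}\kappa_t\big)$ queries.
\end{lemma}
\begin{proof}
Choose $j$ uniformly from $\lb1..\lceil\log_29^H\rceil+1\rb$, and \emph{retain} each leaf independently with probability $2^{-j}$.
Suppose that there are $M\ge1$ marked leaves.
If $2M\le2^j<4M$, then exactly one of them is retained with probability at least $M2^{-j}(1-M2^{-j})\ge1/8$.
So this happens with probability $\Omega(1/H)$ overall.

For a node $v$ of height $t$, we define a unitary $U_v$ on a flag qubit and $t$ base-$9$ digits, which address a leaf below $v$.
If $v$ is a leaf, $U_v$ flips the flag exactly when $v$ is marked and retained.
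Otherwise, let $V_v$ apply the Fourier transform to the first digit and then apply $U_w$ to the remaining registers, where $w$ is the child selected by that digit.
We put
$$U_v=-V_vS_0V_v^{-1}S_1V_v,$$
where $S_0$ negates the all-zero state and $S_1$ negates the states with flag $1$.
This is one round of amplitude amplification.

A single circuit implements $U_v$ for all nodes $v$ of height $t$, given $v$ and its label in control registers.
To apply $U_w$ or its inverse, it computes the label of $w$, calls the circuit for height $t-1$, and uncomputes the label.
Thus the labelling subroutine is only called with the correct label of the parent.
The query cost satisfies $W_0=0$ and $W_t=3(W_{t-1}+2\kappa_{t-1})$, so $W_H=2\sum_{t<H}3^{H-t}\kappa_t$.

Amplitude amplification only rescales the part of $V_v\ket0$ with flag $1$.
By induction, the part of $U_v\ket0$ with flag $1$ is supported on the marked retained leaves below $v$.
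Suppose that the tree has exactly one such leaf, and let $a_t$ be the norm of this part for its ancestor of height $t$.
Then $a_0=1$ and
$$a_t=\sin\big(3\arcsin(a_{t-1}/3)\big)=a_{t-1}-\tfrac4{27}a_{t-1}^3 .$$
Hence $a_t^2\ge a_{t-1}^2(1-\frac8{27}a_{t-1}^2)$, which gives $a_t^{-2}\le a_{t-1}^{-2}+\frac8{19}$ and $a_H^2\ge1/(H+1)$.

We apply the unitary of the root to $\ket0$ and measure the digits and the flag.
If the flag is $1$, we have a marked leaf.
If there are marked leaves, this happens with probability $\Omega(1/H^2)$.
We repeat the experiment, with fresh random choices, $O(H^2\log n)$ times.
\end{proof}

\section{Computing Faithful Samples}\label{sec:samples}
Algorithm~\ref{a:sample} extends a sample until its projection has no false short periods.
It is run before the search, and its result is measured, so the sample is a fixed classical object afterwards.

\begin{algorithm}[ht]
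\caption{Computing a Faithful Sample for Scale $s$}\label{a:sample}
$D:=\emptyset$\;
\While{$p:=\per(P_s^D)$ is at most $s/2$ \KwSty{and} there is a witness $(a,b)$ against $p$}{
  $i:=\min(a,s-p)$\;
  $D:=D\cup\{(a-i+1,b-i+1)\}$\;
}
\Return{$D$, together with $p$ if $p\le s/2$}\;
\end{algorithm}

\begin{lemma}\label{l:sample}
With high probability, Algorithm~\ref{a:sample} returns a faithful sample of size at most $\log_2s$.
It makes $\Ot(m^{2/3})$ queries for any comparator, and $\Ot(\sqrt m)$ queries in the linked model.
\end{lemma}
\begin{proof}
The returned sample is faithful by Lemma~\ref{l:double}(a).
By Lemma~\ref{l:double}(b), $p$ at least doubles between consecutive executions of the loop body, so there are at most $\log_2s$ of them.
A letter of $P_s^D$ costs $O(|D|)$ queries, so $p$ is computed with $\Ot(\sqrt s)$ queries.
A witness against $p$ is a mismatch of span at most $m-s$ of the pattern $P[1..m-p]$ in the text $P$ at shift $p$.
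We find it using Lemma~\ref{l:test}.
\end{proof}

\section{Computing an Occurrence}\label{sec:match}
We use the scales $s_t=2\cdot9^t-1$ for $t\ge0$.
For each $t$ with $s_t\le m$, we compute a faithful sample $D_t$ for scale $s_t$.
We also let
$$u_t=|F_{s_{t+1}}|\le\min(m,\,36\cdot9^t),$$
and we denote by $\tau_t$ the number of queries of one $F_{s_{t+1}}$-test.

Let $I\subseteq\lb0..n-m\rb$ be an interval of at most $9^t$ shifts.
Algorithm~\ref{a:refine} passes from scale $s_{t+1}$ to scale $s_t$ within $I$.
The projection provides a set of mutually compatible shifts, and the previous scale confines their mismatches to a small frame.

\begin{algorithm}[ht]
\caption{Computing $\Occ_{s_t}\cap I$ from $A=\Occ_{s_{t+1}}\cap I$}\label{a:refine}
$s:=s_t$; $D:=D_t$\;
$B:=\{c\in I: P_s^D\text{ occurs exactly in }T_s^D\text{ at shift }c\}$\;\label{ln:B}
$C:=A\cap B$\;
\lIf{$C=\emptyset$}{\Return{$\emptyset$}}
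$c_1:=\min\{c\in C:\Left(c)\}$, by binary search\;
$c_2:=\max\{c\in C:\Right(c)\}$, or $-1$ if there is no such $c$, by binary search\;
\Return{$C\cap\lb c_1..c_2\rb$}\;
\end{algorithm}

\begin{lemma}\label{l:refine}
For $s_t\le m$, Algorithm~\ref{a:refine} returns $\Occ_{s_t}\cap I$ and makes $\Ot(3^t+\tau_t)$ queries.
\end{lemma}
\begin{proof}
The set $\Occ_s\cap I$ is contained in $A$ by Lemma~\ref{l:frame}, and in $B$ by the definition of a projection.
Two shifts in $I$ differ by at most $9^t-1\le s/2$.
By Fact~\ref{f:fw}(b), the difference of two distinct elements of $B$ is a period of $P_s^D$.
Since $D$ is faithful, it is a period of $P_s$.
So Lemma~\ref{l:mono} applies to $C$.
It shows that the binary searches are valid and that the output is correct.
Note that $c_1$ exists because $\Left(\max C)$ is void.

In Line~\ref{ln:B}, only a factor of $T_s^D$ of length less than $2s$ matters, and its letters cost $O(\log m)$ queries each.
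We find $\min B$ and $\max B$ with $\Ot(\sqrt s)=\Ot(3^t)$ queries by Fact~\ref{f:rv}.
If they differ, then $\per(P_s^D)\le s/2$, so this period is known from Algorithm~\ref{a:sample}, and Fact~\ref{f:fw}(b) determines $B$.

Each non-void condition $\Left(c)$ or $\Right(c)$ has the form $P_s[i..j]=T_s[c+i..c+j]$ with $c\in\Occ_{s_{t+1}}$.
By Lemma~\ref{l:frame}, all mismatches at $c$ lie in $F_{s_{t+1}}$.
By Observation~\ref{o:window}, the condition is therefore decided by one $F_{s_{t+1}}$-test with arguments $(c,i,j+m-s,m-s)$.
The binary searches use $O(\log m)$ such tests.
\end{proof}

Every step of Algorithm~\ref{a:refine} has a uniquely determined result.
So the algorithm can be run reversibly, as required in Lemma~\ref{l:tree}.

\begin{theorem}\label{t:upper}
With high probability, one can find an occurrence of $P$ in $T$, or report that there is none, with
\begin{enumerate}[label={\rm(\alph*)},noitemsep]
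\item $\Ot(n^{1/2}m^{1/6})$ queries for any comparator, in particular in the parameterized model;
\item $\Ot(\sqrt n)$ queries in the linked model;
\item $\Ot(\sqrt n+(nm)^{1/3})$ queries in the op-model.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{l:sample}, the samples $D_t$ cost $\Ot(\sqrt m)$ queries in case (b) and $\Ot(m^{2/3})$ queries otherwise.
As $m\le n$, this is within the claimed bounds.

Let $H$ be the smallest integer with $9^H\ge n$.
Consider the complete $9$-ary tree with leaves $0,\ldots,9^H-1$ in this order.
For a node $v$ of height $t$, let $I_v$ be the set of leaves below $v$ that belong to $\lb0..n-m\rb$, and give $v$ the label $\Occ_{s_t}\cap I_v$.
A leaf is marked if its label is non-empty.
Since $s_0=1$, the marked leaves are exactly the occurrences.

If $s_t>m$, the label is $I_v$ and costs no queries; this includes the root.
Otherwise, we intersect the label of the parent with $I_v$ and apply Algorithm~\ref{a:refine}.
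We have $3^{H-t}=O(\sqrt{n/9^t})=O(\sqrt{n/u_t})$.
Hence, by Lemmas~\ref{l:tree} and~\ref{l:refine}, the search costs
$$\Ot\Big(\sqrt n+\sum_{t\,:\,s_t\le m}\tau_t\sqrt{n/u_t}\Big)$$
queries, where the sum has $O(\log m)$ terms.

In case (a), Lemma~\ref{l:test} gives $\tau_t=\Ot(u_t^{2/3})$, so each term is $\Ot(n^{1/2}u_t^{1/6})=\Ot(n^{1/2}m^{1/6})$.
In case (b), it gives $\tau_t=\Ot(\sqrt{u_t})$, so each term is $\Ot(\sqrt n)$.

In case (c), we use Lemma~\ref{l:optest} with $r_t=\min(u_t,\lceil(nu_t)^{1/3}\rceil)\ge2$.
For each $t$ we prepare one state before the search, and all tests for this $t$ share it.
The preparation costs $\sum_tr_t=\Ot((nm)^{1/3})$ queries.
Each term of the sum is $\Ot(\sqrt{nu_t/r_t})$.
This is $\Ot(\sqrt n)$ if $r_t=u_t$, and $\Ot((nu_t)^{1/3})=\Ot((nm)^{1/3})$ otherwise.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
In this section $K=\lfloor n/m\rfloor=\Theta(n/m)$.
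We divide the text into $K$ \emph{blocks} of length $m$ and a shorter remainder.
A shift is \emph{aligned} if it is divisible by $m$.
At an unaligned shift, the window contains the last position of some block together with the next position.
In each reduction, a letter of $P$ or $T$ depends on at most one letter of the source instance, so a query is simulated with $O(1)$ queries.

\begin{lemma}\label{l:sqrt}
Deciding whether $P$ occurs in $T$ requires $\Omega(\sqrt n)$ queries in the op-model and in the parameterized model, even if the $\prev$ arrays are given.
\end{lemma}
\begin{proof}
Let $P=1\,2\cdots m$.
For each position $i$ of $T$ we set either $T[i]=i$ or $T[i]=T[i-1]$.
The second option is always used right after a block.
At positions $2,4,\ldots,2\lfloor(m-1)/2\rfloor$ of each block, it is used if the corresponding input bit is $1$.
Everywhere else we use the first option.
Both $T[i]$ and $\prev_T[i]$ depend on at most one bit.

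The text is non-decreasing, so in both models a window is equivalent to $P$ if and only if it has no two equal neighbours.
Thus $P$ occurs if and only if all bits of some block are $0$.
Up to negations, this is an OR of $K$ ANDs of $\lfloor(m-1)/2\rfloor$ bits each, which requires $\Omega(\sqrt{Km})$ queries~\cite{AmbAdv}.
\end{proof}

\subsection{Hidden Pairs}
For the stronger bounds we use the general adversary method.
For a matrix whose rows and columns are indexed by strings, $\circ\,\Delta_i$ denotes setting to zero the entries whose two indices agree at position $i$.

\begin{fact}[\cite{HLS,LMRSS}]\label{f:adv}
The quantum query complexity of distinguishing two disjoint sets of strings of the same length over a finite alphabet is $\Theta(\max_\Gamma\|\Gamma\|)$.
The maximum is over real matrices $\Gamma$, with rows indexed by the first set and columns by the second, such that $\|\Gamma\circ\Delta_i\|\le1$ for all $i$.
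\end{fact}

Fix $L\ge1$ and let $q=8L^2$.
Let $Z_0$ be the set of strings $z\in\lb1..q\rb^{2L}$ with distinct letters.
Let $Z_1$ be the set of those with exactly one pair of equal letters, $z_a=z_b$, where $a\le L<b$.
We call $(a,b)$ the \emph{hidden pair}.
The following is the usual reduction from the collision problem.

\begin{lemma}\label{l:claw}
Distinguishing $Z_1$ from $Z_0$ requires $\Omega(L^{2/3})$ queries.
\end{lemma}
\begin{proof}
Deciding whether a function $f:\lb1..q\rb\to\lb1..q\rb$ is one-to-one or two-to-one requires $\Omega(q^{1/3})$ queries~\cite{AS,Kutin}.
Let $z$ list the values of $f$ at $2L$ distinct random points.
In the first case, $z\in Z_0$.
In the second, fixed positions $a\le L<b$ collide with probability $1/(q-1)$.
Given this, there is another collision with probability at most $\binom{2L-2}2/(q-3)\le1/2$.
So $z\in Z_1$ with probability at least $L^2/(2q)=1/16$.
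An algorithm with error $1/100$ thus answers ``$Z_1$'' with probability at most $1/100$ in the first case and more than $6/100$ in the second.
A constant number of repetitions tells the cases apart.
\end{proof}

We now attach a secret number to the hidden pair.
A \emph{gadget} is a string of $2L$ letters $(z_i,y_i)$, where $z_i\in\lb1..q\rb$ and $y_i\in\{0,1\}^K$.
It has \emph{type} $\bot$ if $z\in Z_0$.
It has type $j\in\lb1..K\rb$ if $z\in Z_1$ and the hidden pair $(a,b)$ satisfies $y_a\oplus y_b=\mathbf e_j$, the $j$th unit vector.

\begin{lemma}\label{l:comp}
Let $\XX,\XX'$ be disjoint non-empty sets of type vectors of length $N$.
Call $x\in\XX$ and $x'\in\XX'$ \emph{neighbours} if $x'$ arises from $x$ by changing one entry to $\bot$.
Suppose that each $x\in\XX$ has $d$ neighbours, that each $x'\in\XX'$ has $d'$ neighbours, and that no two neighbours of $x'$ differ from it in the same entry.
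Then deciding whether the types of $N$ given gadgets form a vector in $\XX$ or in $\XX'$ requires $\Omega(\sqrt{dd'}\,L^{2/3})$ queries.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:claw} and Fact~\ref{f:adv}, there is a matrix $\Gamma_0$ indexed by $Z_1\times Z_0$ with $\|\Gamma_0\circ\Delta_i\|\le1$ for all $i$ and $\Lambda:=\|\Gamma_0\|=\Omega(L^{2/3})$.
Choose unit vectors $\xi,\zeta$ with $\xi^{\top}\Gamma_0\zeta=\Lambda$.
Let $W_j$ and $W_\bot$ be the sets of gadgets of the respective types.
We first lift $\Gamma_0$ to gadgets.
It is essential that the vector $\xi_\bot$ below does not depend on $j$.

\begin{claim}
There are unit vectors $\xi_\bot\in\mathbb R^{W_\bot}$ and $\xi_j\in\mathbb R^{W_j}$, and matrices $M_j$ indexed by $W_j\times W_\bot$, such that $\xi_j^{\top}M_j\xi_\bot=\Lambda$ and $\|M_j\circ\Delta_i\|\le1$ for all $j\in\lb1..K\rb$ and $i\in\lb1..2L\rb$.
\end{claim}
\begin{proof}
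Let $\HH$ be the set of all functions $h:\lb1..q\rb\to\{0,1\}^K$.
Let $w_j(z,h)$ be the gadget $(z,y)$ with $y_i=h(z_i)$ for $i\le L$ and $y_i=h(z_i)\oplus\mathbf e_j$ for $i>L$.
Fix $z$ and choose $h$ uniformly.
If $z\in Z_1$, then $w_j(z,h)$ is uniform among the $2^{K(2L-1)}$ gadgets in $W_j$ with this $z$.
If $z\in Z_0$, it is uniform among the $2^{2KL}$ gadgets in $W_\bot$ with this $z$.

Define $R_j:\mathbb R^{W_j}\to\mathbb R^{Z_1\times\HH}$ and $R'_j:\mathbb R^{W_\bot}\to\mathbb R^{Z_0\times\HH}$ by sending the basis vector of a gadget to the normalized indicator vector of its preimage under $w_j$.
The preimages are disjoint, so these maps are isometries.
Put
$$M_j=R_j^{\top}(\Gamma_0\otimes I)R'_j,\qquad \xi_j[z,y]=2^{-K(2L-1)/2}\,\xi[z],\qquad \xi_\bot[z,y]=2^{-KL}\,\zeta[z].$$
If $\nu$ is the uniform unit vector on $\HH$, then $R_j\xi_j=\xi\otimes\nu$ and $R'_j\xi_\bot=\zeta\otimes\nu$.
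Hence $\xi_j^{\top}M_j\xi_\bot=\Lambda$.

An entry of $M_j$ can be non-zero only if its indices are $w_j(z,h)$ and $w_j(z',h)$ for a common $h$.
Two such gadgets differ at position $i$ if and only if $z_i\ne z'_i$.
Therefore $M_j\circ\Delta_i=R_j^{\top}((\Gamma_0\circ\Delta_i)\otimes I)R'_j$, and this matrix has norm at most $1$.
\end{proof}

We build $\Gamma$ from submatrices indexed by $\XX\times\XX'$.
If $x'$ arises from $x$ by changing $x_g=j$ to $\bot$, the submatrix is $I\otimes\cdots\otimes M_j\otimes\cdots\otimes I$, with $M_j$ in place $g$.
All other submatrices are zero.

Associate the unit vector $\xi_{x_1}\otimes\cdots\otimes\xi_{x_N}$ with a type vector $x$.
Multiplying a non-zero submatrix by the two associated vectors gives $\Lambda$.
There are $d|\XX|=d'|\XX'|$ pairs of neighbours.
Taking the normalized sums of the associated vectors over $\XX$ and over $\XX'$, we get
$$\|\Gamma\|\ge\frac{d|\XX|\,\Lambda}{\sqrt{|\XX||\XX'|}}=\sqrt{dd'}\,\Lambda .$$

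Now consider position $i$ of gadget $g$, and apply the corresponding $\Delta$ to $\Gamma$.
A submatrix whose changed entry is not $g$ has an identity factor in place $g$, so it vanishes.
In the remaining submatrices, $M_j$ becomes $M_j\circ\Delta_i$, so they have norm at most $1$.
No two of them share $x$ or $x'$, so the whole matrix has norm at most $1$.
The lemma follows from Fact~\ref{f:adv}.
\end{proof}

\subsection{The Parameterized Model}
\begin{theorem}\label{t:lowp}
Deciding whether $P$ occurs in $T$ in the parameterized model requires $\Omega(n^{1/2}m^{1/6})$ queries.
\end{theorem}
\begin{proof}
For $m=3$ this is Lemma~\ref{l:sqrt}.
Otherwise, let $L=\lfloor(m-2)/2\rfloor$ and take $K$ gadgets.
Let $\XX=\{(1,\ldots,1)\}$, and let $\XX'$ consist of the $K$ vectors obtained by changing one entry to $\bot$.
Lemma~\ref{l:comp} applies with $d=K$ and $d'=1$, and gives the bound $\Omega(\sqrt K\,L^{2/3})=\Omega(n^{1/2}m^{1/6})$.

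Let $P=0\,1\,2\cdots(m-2)\,0$.
The $g$th block of $T$ consists of $0$, the string $z$ of the $g$th gadget, the letter $q+1$ if $m$ is odd, and $0$.
The remainder is filled with zeros.
At an unaligned shift the window contains $0\,0$, whereas $P$ has no equal neighbours.
A block is equivalent to $P$ if and only if its gadget has type $\bot$.
So $P$ occurs if and only if the type vector is in $\XX'$.
\end{proof}

\subsection{The Order-Preserving Model}
In the op-model the hidden pairs have to be placed in the pattern, where they are common to all blocks.
We let each pair spoil one block, which is chosen by its type.
Then $P$ is absent exactly when the types cover $\lb1..K\rb$.
This is a variant of the surjectivity problem, for which Beame and Machmouchi~\cite{BM} proved a linear lower bound.

\begin{theorem}\label{t:lowop}
Deciding whether $P$ occurs in $T$ in the op-model requires $\Omega(\sqrt n+(nm)^{1/3})$ queries.
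\end{theorem}
\begin{proof}
The first term is Lemma~\ref{l:sqrt}.
If $K>m/8$, then $m=O(\sqrt n)$ and the first term dominates.
So assume that $K\le m/8$, and let $L=\lfloor(m-1)/(4K)\rfloor$.
Then $L\ge1$ and $L=\Theta(m/K)$.

We take $2K$ gadgets $(z^g,y^g)$.
Let $\XX$ consist of the type vectors in which each $j\in\lb1..K\rb$ appears exactly once.
Let $\XX'$ consist of those in which one $j$ is missing and the others appear exactly once.
A vector in $\XX$ has $K$ neighbours.
A vector in $\XX'$ has $K+1$ entries $\bot$, and its neighbours arise by writing the missing type into one of them.
Lemma~\ref{l:comp} gives the bound
$$\Omega(KL^{2/3})=\Omega(K^{1/3}m^{2/3})=\Omega((nm)^{1/3}).$$

The pattern starts with $0$.
Then, for $g=1,\ldots,2K$ and $i=1,\ldots,2L$, it has the letter $2(gq+z^g_i)$.
It is padded to length $m$ with the letter $2(2K+1)q+2$, which exceeds all the others.
The $j$th block of $T$ is a copy of $P$ in which each letter $2(gq+z^g_i)$ is increased by the bit $y^g_i[j]$.
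The remainder of $T$ is filled with zeros.

The first letter of $P$ is its strict minimum.
At an unaligned shift the window has a zero at a position other than the first, so it is not equivalent to $P$.
Distinct letters of $P$ differ by at least $2$, so each block preserves all strict inequalities of $P$.
Apart from the padding, the only equalities in $P$ are the hidden pairs.
The $j$th block breaks the equality of a hidden pair if and only if its gadget has type $j$.
So this block is equivalent to $P$ if and only if no gadget has type $j$.
Hence $P$ occurs in $T$ if and only if the type vector is in $\XX'$.
\end{proof}

Theorem~\ref{t:upper}, together with Lemma~\ref{l:sqrt} and Theorems~\ref{t:lowp} and~\ref{t:lowop}, gives the three bounds stated in the introduction.

\end{document}
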